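# Exact bounds on the optical anisotropy of strained GaInAs quantum wires of arbitrary cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical transitions from the top valence subband of $[1\bar10]$ quantum wires, such as those grown by strain-induced lateral ordering, are studied analytically in the four-band Luttinger model. Band warping, band mixing and strain are kept to all orders. Let $I_x$, $I_y$ and $I_z$ be the optical strengths, summed over conduction subbands, for light polarized along the wire, along [110] and along [001]. For a hard-wall wire of any cross section, unstrained or under uniform compressive strain, we prove that $I_x\ge I_y+(\gamma_2/\gamma_3)I_z$ at the zone center. The required condition on the Luttinger parameters is met by all GaInAs alloys, and the coefficient $\gamma_2/\gamma_3$ is the best possible. The inequality extends, with explicit remainders, to arrays with arbitrary barriers, composition profiles, strain fields and wave vectors. A second inequality has no remainder from the confining potential.

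## I. Introduction

GaInAs grown on InP is a standard active material for fiber-optic lasers. Quantum wires (QWRs) can be formed in it by strain-induced lateral ordering (SILO), in which a GaAs/InAs short-period superlattice separates into Ga-rich and In-rich strips [1]. The light from these wires is strongly polarized along their axis. Li and Chang [2] explained this with a bond-orbital calculation for four model structures. They obtained parallel-to-perpendicular ratios from 2.65 to 7.19, against measured values of about 2–4, and concluded that strain enhances the anisotropy.

Later work treated the lateral modulation by $\mathbf{k\cdot p}$ [3] and pseudopotential [4] methods. Calculations with atomistic strain showed that shear can reverse the anisotropy when the holes lie in the Ga-rich strips [5]. For other QWRs, the role of band mixing was worked out analytically for a cylinder by Sercel and Vahala [6]. It has also been calculated for laterally confined wells [7], V-shaped and T-shaped wires [8], and various nanowires [9–11]. Each of these studies solves a chosen geometry. We know of no proof, with band mixing fully included, that the axial polarization is independent of the geometry. The question matters for SILO wires because their shape is poorly controlled.

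In this paper we give such a proof and obtain a sharp lower bound on the anisotropy. We also derive inequalities for general arrays, which give a necessary condition for its reversal.

The structure considered is uniform along $x=[1\bar10]$, with $y=[110]$ and $z=[001]$. The hole potential $V(y,z)$ and the strain $\epsilon_{ij}(y,z)$ are arbitrary bounded functions, except that $\epsilon_{xy}=\epsilon_{xz}=0$ by mirror symmetry. Hard walls of any shape may be added. The system is either a single wire or an array periodic in $y$, so the square and sinusoidal profiles of Ref. [2] are included. The wave numbers along $x$ and $y$ are $k_1$ and $k_2$. As in Ref. [2], the split-off band is omitted. We take the Luttinger parameters to be independent of position and neglect excitonic effects.

## II. Theoretical Approach

Hole energies are counted as positive, in units with $\hbar^2\gamma_2/m_0=1$. We write
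$$p=\frac{\gamma_1}{2\gamma_2},\qquad \eta=\frac{\gamma_2}{\gamma_3},\qquad r=\frac{\sqrt3}{2\eta},$$
and assume that $\gamma_2$, $\gamma_3$ and all bulk hole masses are positive, so that $p>1$. The Luttinger Hamiltonian [12] with the Bir–Pikus terms [13] is
$$H=pk^2+V-\sum_{j=1}^5q_j\Gamma_j, \tag{1}$$
where
$$\begin{aligned}
q_1&=k_z^2-\tfrac12(k_1^2+k_y^2)+\beta_2\left[\epsilon_{zz}-\tfrac12(\epsilon_{xx}+\epsilon_{yy})\right], &\Gamma_1&=J_z^2-\tfrac54,\\
q_2&=r\left[k_y^2-k_1^2+\beta_3(\epsilon_{yy}-\epsilon_{xx})\right], &\Gamma_2&=(J_y^2-J_x^2)/\sqrt3,\\
q_3&=2r(k_yk_z+\beta_3\epsilon_{yz}), &\Gamma_3&=(J_yJ_z+J_zJ_y)/\sqrt3,\\
q_4&=2rk_1k_z, &\Gamma_4&=(J_xJ_z+J_zJ_x)/\sqrt3,\\
q_5&=\sqrt3\,k_1k_y, &\Gamma_5&=(J_xJ_y+J_yJ_x)/\sqrt3 .
\end{aligned}$$
Here $k_y=-i\partial_y$, $k_z=-i\partial_z$, and the $J_i$ are the spin-3/2 matrices. The shear deformation potentials $b,d<0$ enter through $\beta_2=-m_0b/\hbar^2\gamma_2$ and $\beta_3=-m_0d/\sqrt3\hbar^2\gamma_3$. The hydrostatic shift and any electrostatic potential are contained in $V$.

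Let $\psi$ be any normalized state of the top valence subband at given $(k_1,k_2)$. Its energy $E$ is then the bottom of the spectrum of $H$. Let $\psi_n=\int\zeta_n^*\psi$ be its overlap with the $n$th conduction envelope $\zeta_n$. The squared optical matrix element for polarization $e$, summed over electron spin, is proportional to $I_e^{(n)}=\psi_n^\dagger M_e\psi_n$, with $M_e=(\tfrac94-J_e^2)/3$. By completeness, $I_e\equiv\sum_nI_e^{(n)}=\langle M_e\rangle$. We shall use
$$M_x-M_y=\Gamma_2/\sqrt3,\qquad M_z=(1-\Gamma_1)/3,\qquad M_x+M_y+M_z=1. \tag{2}$$

We first combine the strain with the kinetic energy. Define the symmetric $2\times2$ matrix $\kappa(y,z)$ by
$$\begin{aligned}
\kappa_{yy}&=\beta_3(\epsilon_{yy}-\epsilon_{xx})-k_1^2,\qquad \kappa_{yz}=\beta_3\epsilon_{yz},\\
\kappa_{zz}&=\beta_2(\epsilon_{zz}-\epsilon_{xx})+\tfrac12(\beta_3-\beta_2)(\epsilon_{yy}-\epsilon_{xx})-k_1^2,
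\end{aligned}\tag{3}$$
and set
$$K_{ij}=k_ik_j+\kappa_{ij},\qquad U=V+pk_1^2-p\,{\rm tr}\,\kappa,\qquad W=E-U. \tag{4}$$
Then $q_1=K_{zz}-K_{yy}/2$, $q_2=rK_{yy}$ and $q_3=2rK_{yz}$. We call the strain *compressive* if $\kappa$ is positive semidefinite at $k_1=0$; this includes zero strain. For $\beta_2=\beta_3$ it means that no transverse direction is compressed more than the wire axis. In general, $\kappa_-(y,z)$ denotes the smallest non-negative number for which $\kappa+\kappa_-\mathbf 1$ is positive semidefinite.

The five $\Gamma_j$ anticommute and have unit squares [14]. With two sets of Pauli matrices we can therefore choose $\Gamma_1=\tau_z$, $\Gamma_2=\tau_x$ and $(\Gamma_3,\Gamma_4,\Gamma_5)=\tau_y(\sigma_z,\sigma_x,\pm\sigma_y)$, where the last sign plays no role. Then $\psi=(\phi,\chi)$, where the two-component spinors $\phi$ and $\chi$ are the heavy-hole and light-hole parts with respect to [001]. They satisfy
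$$h_1\phi+R\chi=0,\qquad R^\dagger\phi+h_2\chi=0, \tag{5}$$
with
$$\begin{aligned}
h_1&=(p-1)K_{zz}+(p+\tfrac12)K_{yy}-W,\\
h_2&=(p+1)K_{zz}+(p-\tfrac12)K_{yy}-W,\\
R&=-rK_{yy}+2irK_{yz}\sigma_z+i\Xi,\qquad \Xi=q_4\sigma_x\pm q_5\sigma_y .
\end{aligned}$$

We introduce the real numbers
$$\begin{aligned}
A&=\langle\phi|K_{yy}|\phi\rangle, & B&=\langle\chi|K_{yy}|\chi\rangle, & C&=\langle\chi|K_{zz}|\chi\rangle,\\
X&={\rm Re}\langle\phi|K_{yy}|\chi\rangle, & Y&={\rm Im}\langle\phi|K_{yz}\sigma_z|\chi\rangle, & Z&={\rm Re}\langle\phi|K_{zz}|\chi\rangle,\\
\Omega&={\rm Re}\langle\phi|W|\chi\rangle, & N&=\langle\chi|W|\chi\rangle, & \Theta&=2\,{\rm Im}\langle\phi|\Xi|\chi\rangle .
\end{aligned}$$
For an array the integrals run over one period. Second derivatives are understood after one integration by parts, which gives no boundary term under hard-wall or Bloch conditions. Note that $\Theta=\langle q_4\Gamma_4+q_5\Gamma_5\rangle$ vanishes at $k_1=0$.

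Multiplying the first of Eqs. (5) by $\langle\phi|$ and the second by $\langle\chi|$ gives
$$\langle\phi|h_1|\phi\rangle=\langle\chi|h_2|\chi\rangle=rX+2rY+\tfrac12\Theta\equiv\Lambda . \tag{6}$$
Exchanging the two multipliers gives
$${\rm Re}\langle\chi|h_1|\phi\rangle=rB,\qquad {\rm Re}\langle\phi|h_2|\chi\rangle=rA. \tag{7}$$
From the difference and the sum of Eqs. (7), and from Eq. (6), we obtain
$$\begin{aligned}
2Z&=X+r(A-B),\\
2\Omega&=3pX+r(p-1)A-r(p+1)B,\\
N&=(p+1)C+(p-\tfrac12)B-\Lambda .
\end{aligned}\tag{8}$$

These relations hold for every eigenstate. To use the fact that $\psi$ is the lowest one, we compare it with states reflected in spin space. Spin reflection is a familiar tool for ground states of lattice models [15], although the non-unitary transformation used here is a different one. For real $t$, consider
$$\tilde\psi_j=\big(\sigma_j(\phi-2t\chi),\,-\sigma_j\chi\big),\qquad j=x,y. \tag{9}$$
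Each is a constant matrix times $\psi$ and so obeys the same boundary conditions. Hence $\langle\tilde\psi_j|H-E|\tilde\psi_j\rangle\ge0$. The average of $\sigma_jR\sigma_j$ over $j=x,y$ is $\bar R=-rK_{yy}-2irK_{yz}\sigma_z$. Thus
$$\langle\phi-2t\chi|h_1|\phi-2t\chi\rangle+\langle\chi|h_2|\chi\rangle-2\,{\rm Re}\langle\phi-2t\chi|\bar R|\chi\rangle\ge0 .$$
Since $h_1=h_2-2K_{zz}+K_{yy}$, Eqs. (6) and (7) show that the first term is $\Lambda-4rtB+4t^2(\Lambda-2C+B)$. The second is $\Lambda$. The third, including its sign, is $2rX-4rY-4rtB$. Adding them and dividing by four, we find
$$Q(t)\equiv r(1+t^2)X+2rt^2Y-2t^2C+(t^2-2rt)B\ \ge\ -\tfrac14(1+2t^2)\,\Theta . \tag{10}$$
The potential and the shape of the wire have dropped out of this inequality.

A second inequality comes from completing a square. For real $s$ and $t$, put $v_y=\phi-s\chi$ and $v_z=it\sigma_z\chi$. Because $\langle\chi|K_{yz}\sigma_z|\chi\rangle$ is real,
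$$\begin{aligned}
S(s,t)&\equiv A-2sX+s^2B+t^2C-2tY\\
&=\|k_yv_y+k_zv_z\|^2+\int\sum_{ij}\kappa_{ij}v_i^\dagger v_j\ \ge\ -(1+s^2+t^2)\langle\kappa_-\rangle .
\end{aligned}\tag{11}$$
The last step uses $|v_y|^2+|v_z|^2\le(1+s^2+t^2)|\psi|^2$. Similarly, $B\ge-\langle\kappa_-\rangle$.

We now express the anisotropy through $Q$ and $S$. Let
$$F=M_x-M_y-\eta M_z .$$
By Eq. (2), $\sqrt3\langle WF\rangle=2\Omega-N/r$. Inserting Eqs. (8) gives
$$\begin{aligned}
\sqrt3\langle WF\rangle&=r(p-1)A+(3p+1)X+2Y-\frac{p+1}{r}C-\Big[r(p+1)+\frac{2p-1}{2r}\Big]B+\frac{\Theta}{2r}\\
&=r(p-1)\,S\Big(\frac1{2r},\frac1r\Big)+\frac{3p}{r}\,Q\Big(\frac1{\sqrt3}\Big)+r\delta B+\frac{\Theta}{2r}.
\end{aligned}\tag{12}$$
The coefficients of $A$, $X$, $Y$ and $C$ in the two lines agree identically. Those of $B$ agree when
$$\delta=4p\eta-(p+1)-(3p-1)\eta^2=(1-\eta)\left[(3p-1)\eta-(p+1)\right].$$
We have $\delta\ge0$ provided that
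$$\frac{\gamma_1+2\gamma_2}{3\gamma_1-2\gamma_2}\le\frac{\gamma_2}{\gamma_3}\le1 . \tag{13}$$
Under this condition, Eqs. (10)–(12) give, for any potential, strain field and wave vector,
$$\langle W(M_x-M_y-\eta M_z)\rangle\ \ge\ -\lambda_1\langle\kappa_-\rangle-\lambda_2\Theta, \tag{14}$$
where
$$\lambda_1=\frac{(p-1)(1+5\eta^2/3)+\delta}{2\eta},\qquad \lambda_2=\frac{\eta(5p-2)}6 .$$

A companion inequality is obtained with the weight $K_{zz}$ in place of $W$. Let $a$ be the root of $a=r(1-a^2)$ between 0 and 1, and let $\nu=(\sqrt3/2)\,r(2-3a^2)$. Direct substitution shows that
$$rS(a,a)+Q(a)/a=X+r(A-B)-r(2-3a^2)C .$$
By Eqs. (2) and (8), the right side equals $\sqrt3\langle K_{zz}(M_x-M_y-\nu M_z)\rangle$. Therefore
$$\langle K_{zz}(M_x-M_y-\nu M_z)\rangle\ \ge\ -\frac{1+2a^2}{\sqrt3}\Big[r\langle\kappa_-\rangle+\frac{\Theta}{4a}\Big]. \tag{15}$$
This does not require condition (13), and $\nu\ge0$ whenever $\gamma_3/\gamma_2\le2\sqrt2$. The right sides of Eqs. (14) and (15) vanish at $k_1=0$ for compressive strain, whether uniform or not.

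## III. Results and discussions

We use $(\gamma_1,\gamma_2,\gamma_3)=(6.98,2.06,2.93)$ for GaAs and $(20.0,8.5,9.2)$ for InAs [16], interpolated linearly in the Ga fraction $f$. Then $\gamma_2<\gamma_3$, and
$$\gamma_2(3\gamma_1-2\gamma_2)-\gamma_3(\gamma_1+2\gamma_2)\simeq2.1f^2+21.0f(1-f)+25.1(1-f)^2>0 .$$
Condition (13) thus holds at every composition. For the In-rich strips of Ref. [2], $f=0.4$ (0.3), we have $\eta=0.885$ (0.897) and $\nu=0.74$.

Consider first a wire bounded by hard walls, with uniform $V$ and uniform compressive strain inside, at $k_1=0$. The cross section may be any bounded region. Here $W$ is a constant. It is positive, because $H-U$ is the sum of the bulk kinetic matrix and the same matrix evaluated on the positive semidefinite tensor $\kappa$. Equation (14) becomes
$$\boxed{\,I_x\ \ge\ I_y+\frac{\gamma_2}{\gamma_3}\,I_z\,} \tag{16}$$
which is our main result. Moreover, $I_z=\tfrac23\|\chi\|^2$ cannot vanish. If $\chi=0$, Eq. (7) gives $A=0$ and hence $k_y\phi=0$, which is impossible for a nonzero function that vanishes on the walls. Every such wire therefore has $I_x>I_y$ strictly.

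Since $\eta\le1$ and $I_x\le2/3$, we also have
$$2\,\frac{\gamma_2}{\gamma_3}\ \le\ \frac{I_x}{\tfrac12(I_y+I_z)}\ \le\ 4 . \tag{17}$$
The lower limit is 1.77 for Ga$_{0.4}$In$_{0.6}$As. In the spherical approximation, Eq. (16) reads $I_x\ge1/2$. Equivalently, at least three quarters of the top valence state has $J_x=\pm1/2$, whatever the cross section. If the wire and its strain also have fourfold symmetry, as for a square, then $I_y=I_z$ after averaging over the degenerate level, and $2\le I_x/I_y\le4$.

The coefficient in Eq. (16) cannot be increased. To see this, take $\kappa_{ij}=\kappa_0n_in_j$ with $(n_y,n_z)=(\sin\theta,\cos\theta)$, and let $\kappa_0\to\infty$. This is the same as enlarging the wire at fixed strain. Up to a constant, the strain term in $H$ is $-\kappa_0\,\mathbf w\cdot\boldsymbol\Gamma$, where $\boldsymbol\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ and
$$\mathbf w=\left(\cos^2\theta-\tfrac12\sin^2\theta,\ r\sin^2\theta,\ r\sin2\theta\right).$$
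The kinetic energy is non-negative. Comparison with a fixed trial envelope times an eigenspinor of $\mathbf w\cdot\boldsymbol\Gamma$ therefore gives $|\mathbf w|-\mathbf w\cdot\langle\boldsymbol\Gamma\rangle=O(1/\kappa_0)$. As $|\langle\boldsymbol\Gamma\rangle|\le1$, it follows that $\langle\boldsymbol\Gamma\rangle\to\mathbf w/|\mathbf w|$, and
$$\frac{I_x-I_y}{I_z}\to\frac{\sqrt3\,w_2}{|\mathbf w|-w_1}=\frac{\sqrt3\,(|\mathbf w|+w_1)}{r(\sin^2\theta+4\cos^2\theta)} . \tag{18}$$
This tends to $\gamma_2/\gamma_3$ as $\theta\to0$.

The strain assumed in Eq. (16) is realized in an isolated In-rich wire of elliptical cross section. Take its axes along $y$ and $z$, its misfit $m>0$, and a host with the same cubic elastic constants $c_{ij}$, and neglect the piezoelectric field. By Eshelby's theorem [17], the strain $u_{ij}=\epsilon_{ij}+m\delta_{ij}$ relative to the host is uniform inside the wire, with $u_{xx}=0$. It equals $(c_{11}+2c_{12})m$ times the symmetrized average of $n_i(D^{-1}\mathbf n)_j$. Here $D(\mathbf n)$ is the acoustic matrix in the $yz$ plane, and the average over unit vectors $\mathbf n$ has a positive weight that is even in $n_y$. In our axes
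$$D_{yy}=\left[\tfrac12(c_{11}+c_{12})+c_{44}\right]n_y^2+c_{44}n_z^2,\qquad D_{zz}=c_{44}n_y^2+c_{11}n_z^2,\qquad D_{yz}=(c_{12}+c_{44})n_yn_z .$$
Hence $u_{yz}=0$, and the quantities averaged in $u_{yy}$ and $u_{zz}$ are, respectively,
$$\frac{n_y^2\left[c_{44}n_y^2+(c_{11}-c_{12}-c_{44})n_z^2\right]}{\det D},\qquad \frac{n_z^2\left[\tfrac12(c_{11}-c_{12})n_y^2+c_{44}n_z^2\right]}{\det D}. \tag{19}$$
The constants of Ref. [16] give $c_{11}-c_{12}-c_{44}>0$ and $\beta_3/\beta_2\simeq1.1$ for $f=0.3$ and 0.4. By Eq. (3), the strain is then compressive at every aspect ratio, and Eq. (16) holds for any size of the misfit.

Next we allow finite barriers, a graded composition and tensile regions, all of which occur in a SILO array. Let $U_0=\inf U$ and $W_0=E-U_0$. The eigenvalues of $F$ are $(-\eta\pm\sqrt{\eta^2+3})/3$, so $F\ge-1$. Writing $W=W_0-(U-U_0)$ in Eq. (14), we obtain at $k_1=0$ and any $k_2$
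$$W_0\,(I_x-I_y-\eta I_z)\ \ge\ -\langle U-U_0\rangle-\lambda_1\langle\kappa_-\rangle . \tag{20}$$
The remainder involves only the hole density, and $\lambda_1=0.34$ for $f=0.4$. For an unstrained wire with barrier height $V_0$, with $E$ measured from the well bottom, the Hellmann–Feynman theorem turns Eq. (20) into
$$I_x-I_y-\eta I_z\ \ge\ -\frac{\partial\ln E}{\partial\ln V_0}. \tag{21}$$

Equation (20) gives a necessary condition for reversed anisotropy. When $W_0>0$, one can have $I_x<I_y$ only if
$$\langle U-U_0\rangle+\lambda_1\langle\kappa_-\rangle>\eta W_0I_z .$$
The hole must either penetrate regions of higher potential or occupy regions where the strain is not compressive. A change in the shape of the walls alone cannot reverse the anisotropy. This is consistent with the shear-induced reversal in the Ga-rich strips found in Ref. [5].

For any array, the effect of an added uniform shear is monotonic, by a standard concavity argument. Adding $\Delta$ to $\epsilon_{yy}$ and $-\Delta$ to $\epsilon_{xx}$ at fixed $V$ changes $H$ by $-2r\beta_3\Delta\,\Gamma_2$. The lowest energy is concave in $\Delta$, so $I_x-I_y$ is non-decreasing in $\Delta$.

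When the lateral confinement is weak, Eq. (15) is the more useful result, because it has no remainder from $V$. At $k_1=0$ and without strain, it states that $\partial_z\psi$ obeys Eq. (16), with $\nu$ in place of $\eta$, for every potential $V(y,z)$. This includes the V-shaped and T-shaped wires of Ref. [8].

To express Eq. (15) through optical strengths, take a layer of thickness $L$ between hard walls, with arbitrary lateral potentials for electrons and holes and uniform compressive strain. Let $I_{e,l}$ be the total strength into conduction states of vertical index $l$. Then, at $k_1=0$,
$$\sum_{l\ge1}\Big(\frac{l^2\pi^2}{L^2}+\kappa_{zz}\Big)\left(I_{x,l}-I_{y,l}-\nu I_{z,l}\right)\ \ge\ 0 . \tag{22}$$
If the hole is restricted to $l=1$, the states (9) stay in the restricted space and the proof is unchanged. In this one-subband approximation, $I_x\ge I_y+\nu I_z$ for every lateral profile and every lateral barrier height.

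The bound also controls the neighborhood of the zone center, over which the matrix elements were averaged in Ref. [2]. Wherever $E(k_1)$ is differentiable, the Hellmann–Feynman theorem gives
$$\Theta=2k_1^2\left\langle p+\tfrac12\Gamma_1+r\Gamma_2\right\rangle-k_1\frac{\partial E}{\partial k_1}\ \le\ 2\Big(p+\sqrt{r^2+\tfrac14}\Big)k_1^2-k_1\frac{\partial E}{\partial k_1}. \tag{23}$$
For compressive strain, $\kappa_-\le k_1^2$. For the hard-wall wire of Eq. (16) with $f=0.4$, Eq. (14) thus yields $W(I_x-I_y-\eta I_z)\ge-3.3\,k_1^2$ wherever $k_1\,\partial E/\partial k_1\ge0$.

Finally, we consider the transition to the lowest conduction subband alone (HH1–C1), which is the one seen in luminescence. Let $\omega=1-|\psi_1|^2$ be the fraction of the total strength that goes to higher conduction subbands. Bounding that part by the largest eigenvalue of $F$, we find for the wires of Eq. (16)
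$$I_x^{(1)}-I_y^{(1)}-\eta I_z^{(1)}\ \ge\ -\tfrac13\Big(\sqrt{\eta^2+3}-\eta\Big)\,\omega . \tag{24}$$
The coefficient of $\omega$ is about 0.35 in the In-rich alloys.

For a sinusoidal array, the sign of the HH1–C1 anisotropy can be fixed without any remainder in the one-subband approximation, even though the strain alternates in sign. Take $k_1=k_2=0$, and let the quantities averaged over the $l=1$ subband be
$$V=-v\cos Gy,\qquad \kappa_{yy}=\alpha_1\cos Gy,\qquad \kappa_{zz}=\alpha_0+\alpha_2\cos Gy,\qquad \kappa_{yz}=0 .$$
Let the electron potential be $-v_e\cos Gy$. Suppose that $v_e>0$, $\alpha_1\ge0$ and $v>|\alpha_2-\alpha_1/2|$, so that electrons, heavy holes and light holes are all attracted to the axially compressed strips.

The spin $\sigma$ then decouples. In the plane waves $e^{inGy}$, the off-diagonal elements of $H$ are $-\tfrac12[v\pm(\alpha_2-\alpha_1/2)]$ within the heavy and light components, and $-rn^2G^2$ and $-r\alpha_1/2$ between them. None is positive, and they connect all basis states. By the Perron–Frobenius theorem [18], the ground state can be chosen with all coefficients positive, and the same is true for the electron. The two overlaps $\phi_1$ and $\chi_1$ with the electron state are therefore positive, and
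$$I_x^{(1)}-I_y^{(1)}=\frac{2}{\sqrt3}\,\phi_1\chi_1>0 \tag{25}$$
for any period and any modulation amplitude satisfying these conditions.

The sign given by Eqs. (16) and (25) agrees with experiment [1] and with Ref. [2]. The interval 2–4 found for a symmetric wire also matches the measured range. This is not a quantitative test, since real SILO wires have finite barriers and their luminescence involves a single excitonic transition. Our bounds do not give the ratio for an individual sample. For shallow wires the remainder in Eq. (20) may be too large to fix the sign, and we have not proved Eq. (25) beyond the one-subband approximation.

## IV. Conclusion

We have derived exact inequalities for the polarization of the top valence subband of strained $[1\bar10]$ QWRs in the four-band model. For hard-wall GaInAs wires under uniform compressive strain, the axial polarization, previously calculated for particular structures, holds for every cross section in the sharp form $I_x\ge I_y+(\gamma_2/\gamma_3)I_z$. For general arrays, any violation of this bound at $k_1=0$ is limited by two averages over the hole density, one measuring barrier penetration and the other non-compressive strain. The inequalities also provide checks on numerical solutions of the four-band model. Their extension to excitons, to the split-off band and to position-dependent Luttinger parameters remains open.
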